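\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\Id}{\operatorname{Id}}
\newcommand{\UHP}{\operatorname{UHP}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A short proof of the spectral bounds for an elliptic system\\
with mixed boundary conditions in an angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Solutions $r^\lambda v$ of a second-order elliptic system in a plane angle are
considered, with a Dirichlet condition on one side and a Neumann condition on
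the other. A short proof is given of Tsopanopoulos's optimal bounds on
$|\Re\lambda|$. It covers all openings up to $2\pi$, with and without the
assumption of contractive Neumann well-posedness. The system is written in
Stroh's first-order form, and every case is deduced from one identity between
the boundary values and one Cauchy integral. No results on numerical ranges or
accretive operators are needed.
\end{abstract}

\section{Introduction}

Solutions of elliptic boundary value problems lose regularity at corners and at
points where the boundary condition changes type. In the plane, the loss is
governed by the solutions $r^\lambda v(\varphi)$ of a model problem in an angle.
The exponents $\lambda$ are the eigenvalues of an operator pencil, and a strip
free of eigenvalues translates into Sobolev regularity; see \cite{KMR,MR}.
\medskip

For mixed boundary conditions, Costabel and Dauge \cite{CD02} showed that the
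exponents of strongly coercive systems at a crack satisfy
$\Re\lambda\in\frac14+\frac12\mathbb Z$. Tsopanopoulos \cite{T} treated all
openings $0<\alpha\le2\pi$ for strongly elliptic systems with real symmetric
coefficient matrices. Under a condition called contractive Neumann
well-posedness, his main theorem gives $|\Re\lambda|>\frac12$ for $\alpha<\pi$
and $|\Re\lambda|>\frac14$ for $\pi<\alpha<2\pi$, and it confines the exponents
to explicit vertical lines for $\alpha\in\{\pi,2\pi\}$. It also describes the
possible exceptions when the condition fails. The proof develops a structure
theory for a matrix root of the symbol, builds a basis of solutions from this
root, and estimates the numerical range of the resulting boundary matrix by
means of theorems on powers and logarithms of accretive operators. We know of no
other proof of the full statement.
\medskip

This note gives a shorter proof of that theorem (Theorem~\ref{main}). In
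first-order form, the values of a solution on the two sides are related by a
matrix $e^{\lambda G}$, where $G$ is self-adjoint for an indefinite Hermitian
form. Evaluating the form on both sides eliminates $\Im\lambda$ and leaves one
block of $e^{sG}$ with the real exponent $s=-2\Re\lambda$. By Cauchy's formula,
this block is an integral of the inverse symbol against a scalar weight. The
bounds $\frac12$ and $\frac14$ are read off from the sign of the weight.
\medskip

The tools are classical. The first-order form is due to Stroh \cite{St}, and
its transfer matrix is used for elastic wedges in \cite{HOK}. The blocks of the
matrix $E$ below are, up to sign, the tensors of Barnett and Lothe \cite{BL}.
The formulas we prove for them are standard in elasticity \cite{CT,Ting}, and
their description by the matrix sign function is developed in \cite{NSK}.
Contour integrals of the inverse symbol represent corner singularities in
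\cite{CD93}, and collapsing the contour onto the real axis is the usual route to
Balakrishnan's formula for fractional powers \cite{Ba}. The doubled exponent
$2\Re\lambda$ already occurs within a numerical range estimate in
\cite[proof of Theorem~6.6]{T}. Our contribution is to reduce the whole theorem
to the identity \eqref{key} and the signs of three matrix blocks. No result of
these papers is assumed in the proof.

\subsection*{Structure of the paper}
Section~\ref{sec:not} fixes notation, and Section~\ref{sec:model} states the
model problem. The boundary identity is derived in Section~\ref{sec:analysis},
and the signs of the blocks are determined in Section~\ref{sec:blocks}. The two
are combined in Section~\ref{sec:main}. Section~\ref{sec:comments} compares the
argument with the original one and extends it to the traction condition of
elasticity.

\section{Notation and prerequisites}\label{sec:not}

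The open upper half-plane is denoted by $\UHP$. For a square matrix $M$, we
write $\sigma(M)$ for the spectrum, $\rho(M)$ for the spectral radius, and $M>0$
if $M$ is Hermitian and positive definite. Real and imaginary parts of matrices
are taken entrywise, $[M,M']=MM'-M'M$, and a scalar added to a matrix stands for
a multiple of $\Id$. The four $\ell\times\ell$ blocks of a $2\ell\times2\ell$
matrix $M$ are denoted by $M_{jk}$.

If $f$ is holomorphic near $\sigma(M)$, then
\begin{equation}\label{cauchy}
 f(M)=\frac1{2\pi i}\oint f(z)(z-M)^{-1}\,dz,
\end{equation}
where the contour surrounds $\sigma(M)$. The map $f\mapsto f(M)$ is an algebra
homomorphism that extends the evaluation of polynomials, and
$(e^f)(M)=e^{f(M)}$; see \cite[Chapter~1]{Hi}. It is immediate from
\eqref{cauchy} that $MW=WM'$ implies $f(M)W=Wf(M')$ when $f$ is holomorphic near
both spectra.

\section{The model problem}\label{sec:model}

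Let $A_{11}$, $A_{12}=A_{21}$, $A_{22}$ be real symmetric $\ell\times\ell$
matrices. With polar coordinates $(r,\varphi)$ and
$n=(-\sin\varphi,\cos\varphi)$, put
\[
 L_A(\xi)=\sum_{i,j=1}^2A_{ij}\xi_i\xi_j,\qquad
 \partial_\nu u=\sum_{i,j=1}^2A_{ij}n_i\partial_ju .
\]
For $0<\alpha\le2\pi$, let $\Lambda_\alpha$ be the set of $\lambda\in\mathbb C$
for which
\begin{equation}\label{model}
 L_A(\partial)u=0\ \text{ for }0<\varphi<\alpha,\qquad
 \partial_\nu u=0\ \text{ at }\varphi=0,\qquad
 u=0\ \text{ at }\varphi=\alpha
\end{equation}
has a solution $u=r^\lambda v(\varphi)\not\equiv0$ with
$v:[0,\alpha]\to\mathbb C^\ell$ smooth. For $\alpha=2\pi$, the two sides are
regarded as distinct.

\subsection{Ellipticity}
As in \cite{T}, we call $A=(A_{11},A_{12},A_{22})$ an \emph{elliptic tuple} if
$A_{11},A_{22}>0$ and $\det L_A(\xi)\ne0$ on $\mathbb R^2\setminus\{0\}$. Since
this set is connected, $L_A(\xi)>0$ on it.

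Replacing $A_{ij}$ by $A_{22}^{-1/2}A_{ij}A_{22}^{-1/2}$ and $u$ by
$A_{22}^{1/2}u$ does not change $\Lambda_\alpha$. From now on we therefore
assume $A_{22}=\Id$, and we write
\[
 P(z)=L_A(1,z)=A_{11}+2zA_{12}+z^2,\qquad\text{so that }P(t)>0
 \text{ for }t\in\mathbb R .
\]
The \emph{standard root} of $A$ is the matrix $V=C+iD$, with $C,D$ real, in the
spectral factorization
\begin{equation}\label{root}
 P(z)=(V^*-z)(V-z),\qquad\sigma(V)\subset\UHP .
\end{equation}

\begin{definition}[{\cite[Definition~5.3]{T}}]
The tuple $A$ is \emph{contractive Neumann well-posed} if $\rho([D^{-1},C])<2$.
\end{definition}

For general $A_{22}$, the definition refers to the normalized tuple. The root
$V$ is used only to interpret this hypothesis, in Lemma~\ref{lower}, where we
also see that $D$ is invertible.

\subsection{The case $\lambda=0$}
Let $u=r^\lambda v$ solve $L_A(\partial)u=0$, with $\lambda$ arbitrary for the
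moment. The functions
\[
 p_1=A_{12}\partial_1u+\partial_2u,\qquad
 p_2=-A_{11}\partial_1u-A_{12}\partial_2u
\]
are homogeneous of degree $\lambda-1$. They satisfy
$\partial_2p_1=\partial_1p_2$ and $r\partial_\nu u=x_1p_1+x_2p_2$. Hence Euler's
relation gives
\begin{equation}\label{potential}
 \partial_j(r\partial_\nu u)=p_j+(x_1\partial_1+x_2\partial_2)p_j=\lambda p_j,
 \qquad j=1,2.
\end{equation}
If $\lambda=0$, then $r\partial_\nu u=L_A(n)v'$ is constant. The Neumann
condition forces $v'=0$, and the Dirichlet condition then forces $v=0$. Thus
$0\notin\Lambda_\alpha$.

\section{Analysis of the model problem}\label{sec:analysis}

\subsection{Solutions without boundary conditions}
Define the Stroh matrix $N$ and the matrix $J$ by
\[
 N=\begin{pmatrix}-A_{12}&\Id\\A_{12}^2-A_{11}&-A_{12}\end{pmatrix},\qquad
 J=\begin{pmatrix}0&\Id\\\Id&0\end{pmatrix},\qquad\text{so that }N^TJ=JN .
\]
The equation $(z-N)\binom ab=\binom0c$ is equivalent to $b=(z+A_{12})a$ and
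$P(z)a=c$. Therefore $\sigma(N)$ is the zero set of $\det P$, which contains no
real number, and
\begin{equation}\label{resolvent}
 \big((z-N)^{-1}\big)_{12}=P(z)^{-1}\qquad\text{for }z\notin\sigma(N).
\end{equation}
In particular, we can define
\begin{equation}\label{G}
 G_\varphi=\int_0^\varphi(N\cos\theta-\sin\theta)
 (\cos\theta+N\sin\theta)^{-1}\,d\theta,\qquad E=\frac1\pi G_\pi .
\end{equation}
These matrices are real polynomials in $N$. So they commute with each other, and
$G_\varphi^*J=JG_\varphi$.

\begin{lemma}\label{transfer}
Let $u=r^\lambda v$ solve $L_A(\partial)u=0$ with $\lambda\ne0$, and put
$w=\lambda^{-1}r\partial_\nu u$. Then $y=\binom uw$, restricted to $r=1$,
satisfies $y(\varphi)=e^{\lambda G_\varphi}y(0)$.
\end{lemma}

\begin{proof}
By \eqref{potential}, $\partial_1w=p_1$ and $\partial_2w=p_2$. Solving for
$\partial_2u$ and $\partial_2w$ gives $\partial_2y=N\partial_1y$. Since $y$ is
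homogeneous of degree $\lambda$, we have at $r=1$
\[
 \lambda y=(\cos\varphi+N\sin\varphi)\,\partial_1y,\qquad
 \partial_\varphi y=(N\cos\varphi-\sin\varphi)\,\partial_1y .
\]
Thus $\partial_\varphi y=\lambda(\partial_\varphi G_\varphi)y$. As the
$G_\varphi$ commute, $e^{-\lambda G_\varphi}y(\varphi)$ is constant.
\end{proof}

\subsection{Mixed boundary conditions}

\begin{proposition}\label{identity}
Let $\lambda\in\Lambda_\alpha$ and $s=-2\Re\lambda$. There are
$a,c\in\mathbb C^\ell\setminus\{0\}$ such that
\begin{equation}\label{key}
 a^*F_{21}\,a=c^*\big(Fe^{sG_\alpha}\big)_{12}\,c
\end{equation}
for every matrix $F$ that commutes with $G_\alpha$.
\end{proposition}

\begin{proof}
Since $\lambda\neq0$, Lemma~\ref{transfer} applies. The boundary conditions say
that $y(0)=\binom a0$ and $y(\alpha)=\binom0c$. Both vectors are nonzero,
because otherwise $y\equiv0$. From $y(0)=e^{-\lambda G_\alpha}y(\alpha)$ and
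$G_\alpha^*J=JG_\alpha$ we obtain
\[
 y(0)^*JF\,y(0)
 =y(\alpha)^*Je^{-\overline\lambda G_\alpha}Fe^{-\lambda G_\alpha}y(\alpha)
 =y(\alpha)^*JFe^{sG_\alpha}y(\alpha).
\]
Written in blocks, this is \eqref{key}.
\end{proof}

\section{Investigation of the off-diagonal blocks}\label{sec:blocks}

We will use \eqref{key} with $F=\Id$ and $F=E$. To compute the blocks, note that
$G_\varphi=g_\varphi(N)$ for the holomorphic function
\[
 g_\varphi(z)=\int_0^\varphi
 \frac{z\cos\theta-\sin\theta}{\cos\theta+z\sin\theta}\,d\theta,
 \qquad z\in\mathbb C\setminus\mathbb R,
\]
which satisfies $g_\varphi(\overline z)=\overline{g_\varphi(z)}$. The integrand
is $\pi$-periodic, and it is the logarithmic derivative of
$\theta\mapsto\cos\theta+z\sin\theta$. For $z\in\UHP$, this path runs from $1$
to $-1$ through $\UHP$ as $\theta$ runs from $0$ to $\pi$. So, with the
principal logarithm,
\begin{equation}\label{g}
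 g_{m\pi+\beta}(z)=im\pi+\log(\cos\beta+z\sin\beta)
 \qquad(z\in\UHP,\ m\in\mathbb N_0,\ 0\le\beta<\pi).
\end{equation}
In particular, $E=h(N)$, where $h=\pm i$ on $\pm\UHP$. Hence $E^2=-\Id$ and
$G_{m\pi}=m\pi E$, which gives
\begin{equation}\label{flat}
 e^{sG_{m\pi}}=\cos(m\pi s)\Id+\sin(m\pi s)E .
\end{equation}

\subsection{The Dirichlet side}

\begin{lemma}\label{upper}
For every elliptic tuple, $E_{12}>0$. Moreover, for real $s$,
$\sgn(s)\,(e^{sG_\alpha})_{12}>0$ in each of the following cases:
\begin{enumerate}[label=\roman*)]
 \item $0<\alpha<\pi$ and $0<|s|\le1$,
 \item $\pi<\alpha<2\pi$ and $0<|s|\le\frac12$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\alpha=m\pi+\beta$ with $m\in\{0,1\}$ and $0<\beta<\pi$, and put
$t_0=-\cot\beta$. Let $f=h$, or let $f=e^{sg_\alpha}$ with $|s|<1$. By
\eqref{cauchy} and \eqref{resolvent},
\begin{equation}\label{real}
 f(N)_{12}=\frac1{2\pi i}\oint f(z)P(z)^{-1}\,dz
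 =\frac1\pi\int_{\mathbb R}\Im f(t+i0)\,P(t)^{-1}\,dt .
\end{equation}
For the second equality, integrate over the boundaries of the two regions
$\{|z|<R,\ \pm\Im z>\varepsilon\}$, use $f(\overline z)=\overline{f(z)}$, and
let $\varepsilon\to0$ and then $R\to\infty$. The limits are justified because
$|f(z)|$ is a constant multiple of $|z-t_0|^s$ (with $s=0$ for $f=h$) and
$P(z)^{-1}=O(|z|^{-2})$ at infinity. Indeed, the singularity at $t_0$ is then
integrable, and the arcs contribute $O(R^{s-1})$.

For $f=h$, we get $E_{12}=\frac1\pi\int_{\mathbb R}P(t)^{-1}dt>0$. For
$f=e^{sg_\alpha}$, formula \eqref{g} shows that $f(t+i0)$ has argument $m\pi s$
for $t>t_0$ and $(m+1)\pi s$ for $t<t_0$. Consequently,
\[
 (e^{sG_\alpha})_{12}=\sin(m\pi s)\,Q_++\sin\big((m+1)\pi s\big)\,Q_-,
\]
where
\[
 Q_\pm=\frac1\pi\int_{\pm(t-t_0)>0}|\cos\beta+t\sin\beta|^s\,P(t)^{-1}\,dt>0 .
\]
This proves ii), and it proves i) for $|s|<1$. In the remaining case $m=0$,
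$s=\pm1$, we have $e^{G_\alpha}=\sin(\alpha)(N-t_0)$ by \eqref{g}. So
$(e^{G_\alpha})_{12}=\sin(\alpha)\Id$, and
$(e^{-G_\alpha})_{12}=-P(t_0)^{-1}/\sin\alpha$ by \eqref{resolvent}.
\end{proof}

\subsection{The Neumann side}

\begin{lemma}\label{lower}
An elliptic tuple is contractive Neumann well-posed if and only if $E_{21}<0$.
\end{lemma}

\begin{proof}
By \eqref{root}, $A_{11}=V^*V$ and $2A_{12}=-(V+V^*)$. It follows that
$A_{11}+2A_{12}V+V^2=0$ and $A_{12}+V=K+iD$, where $K=\frac12(C-C^T)$. Hence
$W=\binom{\Id}{K+iD}$ satisfies $NW=WV$, and so $EW=Wh(V)=iW$. Since $E$ is
real, taking imaginary and real parts yields
\begin{equation}\label{E}
 E\binom0D=\binom{\Id}K,\qquad E\binom{\Id}K=-\binom0D .
\end{equation}
The first equation gives $D=E_{12}^{-1}>0$ and $E_{22}=KD^{-1}$. The second one
then gives
\[
 -E_{21}=D+KD^{-1}K=D^{1/2}(\Id-X^TX)D^{1/2},\qquad X=D^{-1/2}KD^{-1/2}=-X^T .
\]
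As $X$ is normal, $E_{21}<0$ is equivalent to $\rho(X)<1$. Finally, $C^TD=DC$
because $V^*V$ is real. Therefore $[D^{-1},C]=D^{-1}(C-C^T)=2D^{-1}K$, and this
matrix is similar to $2X$.
\end{proof}

\section{Regularity results for the model problem}\label{sec:main}

\begin{theorem}[{Tsopanopoulos \cite[Theorem~7.2]{T}}]\label{main}
Let $A$ be an elliptic tuple and $\lambda\in\Lambda_\alpha$.
\begin{enumerate}
 \item If $A$ is contractive Neumann well-posed, then
 \begin{enumerate}[label=\roman*)]
  \item $|\Re\lambda|>\frac12$ for $0<\alpha<\pi$,
  \item $\Re\lambda\in\frac12+\mathbb Z$ for $\alpha=\pi$,
  \item $|\Re\lambda|>\frac14$ for $\pi<\alpha<2\pi$,
  \item $\Re\lambda\in\frac14+\frac12\mathbb Z$ for $\alpha=2\pi$.
 \end{enumerate}
 \item Without this assumption, an exponent that violates i) or iii) has
 $\Re\lambda=0$. Furthermore, $\Re\lambda\in\frac12\mathbb Z$ for $\alpha=\pi$,
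 and $\Re\lambda\in\frac14\mathbb Z$ for $\alpha=2\pi$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $s=-2\Re\lambda$ and $a,c\ne0$ as in Proposition~\ref{identity}.
\smallskip

\textbf{Part 2.} For $F=\Id$, identity \eqref{key} reads
\[
 c^*(e^{sG_\alpha})_{12}\,c=0 .
\]
If $s\ne0$, Lemma~\ref{upper} forces $|s|>1$ for $0<\alpha<\pi$ and
$|s|>\frac12$ for $\pi<\alpha<2\pi$. If $\alpha=m\pi$ with $m\in\{1,2\}$, then
\eqref{flat} and $E_{12}>0$ give $\sin(m\pi s)=0$, that is, $ms\in\mathbb Z$.
\smallskip

\textbf{Part 1.} By Part 2, the assertion can fail only if $s=0$, or if
$\alpha=m\pi$ and $ms$ is an even integer. In both situations
$e^{sG_\alpha}=\Id$, in the second by \eqref{flat}. For $F=E$, identity
\eqref{key} then reads
\[
 a^*E_{21}\,a=c^*E_{12}\,c .
\]
The left-hand side is negative by Lemma~\ref{lower}, and the right-hand side is
positive by Lemma~\ref{upper}. This is a contradiction.
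\end{proof}

\begin{remark}
If the two boundary conditions in \eqref{model} are interchanged, then
$\binom a0=e^{\lambda G_\alpha}\binom0c$, and \eqref{key} holds with
$s=2\Re\lambda$. The theorem and the rest of its proof are unchanged.
\end{remark}

\section{Summary and comments}\label{sec:comments}

\subsection{Comparison with the original proof}
The integral \eqref{real} takes the place of the numerical range estimates and
the theory of accretive operators in \cite{T}. Reentrant angles only shift the
phase of the scalar weight, so no square root reduction is needed for
$\alpha>\pi$ and no limit is taken for $\alpha=2\pi$. Imaginary exponents are
excluded in \cite{T} by contraction estimates for imaginary matrix powers and a
Cayley transform, and $\alpha\in\{\pi,2\pi\}$ requires a separate computation
with the complex tangent. Here both follow from the opposite signs of $E_{12}$
and $E_{21}$. The positivity of $D$, obtained there by invariant subspaces and a
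deformation argument, is read off from \eqref{E}. Part 2 does not use the
factorization \eqref{root} at all.

\subsection{The traction condition of elasticity}
In elasticity, the mixed coefficients in the conormal derivative are transposes
of each other but need not be symmetric. They have the form $A_{12}+B$ and
$A_{21}-B$ with $B$ real and skew-symmetric. This leaves $L_A$ unchanged and
turns the Neumann condition into $\partial_\nu u=B\partial_ru$. The case
$\lambda=0$ is as before, and for $\lambda\ne0$ we now have $y(0)=\binom a{Ba}$.
Skew-symmetry and \eqref{E} give
\[
 y(0)^*Jy(0)=0,\qquad
 y(0)^*JEy(0)=-a^*\big(D+(K-B)D^{-1}(K-B)\big)a .
\]
These are the new left-hand sides of \eqref{key} for $F=\Id$ and $F=E$. Thus
Part 2 of Theorem~\ref{main} holds for every $B$, and Part 1 holds whenever
$\rho(D^{-1}(K-B))<1$, or equivalently, whenever $H=D-i(K-B)>0$.

An integration by parts shows that $a^*Ha$ is the energy, per unit length in
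$x_1$, of the decaying solution $e^{i(x_1+x_2V)}a$ in the half-plane $x_2>0$.
For $a\ne0$, this solution is not a rigid motion. Hence $H>0$ for every
elasticity tensor that is positive definite on symmetric matrices, and
i)--iv) hold for the corresponding wedge with one clamped and one traction-free
side.

\end{document}
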